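# Linking criteria for global surfaces of section: the sharp planar case and higher genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be the binding of a supporting open book, made of closed Reeb orbits with positive rotation numbers. For planar open books, Hryniewicz, Salomão and Wysocki showed that $L$ bounds a global surface of section if it links all closed orbits whose Conley–Zehnder index lies in a certain interval. We replace the interval by a sharp finite list of obstructions and remove the assumption that the contact structure is trivial. We then treat pages of any genus $g$, assuming that the capped monodromy fixes no nonzero homology class. In that case $L$ bounds a global surface of section if and only if the closed orbits with linking number at most $g$ have bounded periods.

## 1. Introduction

Let $\alpha$ be a positive contact form, possibly degenerate, on a closed connected oriented 3-manifold $M$. Write $\xi=\ker\alpha$, $R$ for the Reeb field and $\phi^t$ for its flow. Closed orbits always include iterates. Our **standing assumptions** are:

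- $\Theta=(\Pi,L)$ is an open book of genus $g$ supporting $\xi$;
- the components $\gamma_1,\dots,\gamma_n$ of $L$, oriented as the boundary of a page, are closed orbits of $R$;
- their rotation numbers in the page framing satisfy $\rho^\Theta(\gamma_i)>0$, or equivalently $\mu^\Theta_{CZ}(\gamma_i)\ge1$.

Put $\beta=d\Pi$, and $\operatorname{lk}(c)=\int_c\beta$ for a loop $c\subset M\setminus L$. Let $\gamma_i'$ be the push-off of $\gamma_i$ into a page. We say that $L$ *spans a global section* if it binds an open book whose pages are global surfaces of section and represent the same class in $H_2(M,L)$ as the pages of $\Theta$.

### Previous results

**(K1)** [HSW, Theorem 1.8]. If $g=0$ and every closed orbit in $M\setminus L$ has $\operatorname{lk}\neq0$, then $L$ spans a global section.

**(K2)** [HSW, Theorem 1.11]. Suppose $g=0$, $n\ge2$, and $\xi$ has a global trivialization. Let $m_i$ be the winding of the page framing along $\gamma_i$ in this trivialization, and let $C_0=\sum_{m_i\ge0}(m_i+1)$. Then in (K1) it suffices to check orbits with $\mu_{CZ}\in[1-2C_0,\,1+2C_0]$.

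For Hopf links in $S^3$ or $\mathbb{RP}^3$ this interval is $\{-3,\dots,5\}$. The authors expected that it could be shortened to $\{0,1,2\}$ for nondegenerate forms. Disk pages are treated in [HS] and [HSW, Theorem 1.14].

**(K3)** [H, Theorem 1.3], after Schwartzman, Fried and Sullivan. For any $g$, if $\int\beta(R)\,d\mu>0$ for every invariant probability measure $\mu$ on $M\setminus L$, then $L$ spans a global section.

Criterion (K3) was verified in [HSS] for links of Hopf fibres in dynamically convex flows on $S^3$. The generic existence theorems [CM, CDHR] do not prescribe the boundary of the section. I know of no earlier general criterion in positive genus that involves only closed orbits.

### New results

Suppose first that $g=0$. Then $H_1(M\setminus L)$ is free, generated by a meridian and the $\gamma_i'$, with the single relation $\sum_i[\gamma_i']=0$ [HSW, Lemma B.1]. By the Wang sequence, $H_2(M\setminus L)$ is generated by tori around the $\gamma_i$, and $c_1(\xi)$ vanishes on these. So $\xi$ always has a trivialization $\tau$ over $M\setminus L$.

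Let $m_i$ be the winding in $\tau$ of the page framing along $\gamma_i'$. For $S\subset\{1,\dots,n\}$ put $w(S)=\sum_{i\in S}(m_i+1)$. The Poincaré–Hopf theorem gives $w(\{1,\dots,n\})=2$.

For nonempty $S$, call a closed orbit $\gamma\subset M\setminus L$ an **obstruction of type $S$** if
$$[\gamma]=\sum_{i\in S}[\gamma_i']\ \text{ in }H_1(M\setminus L),\qquad \rho^\tau(\gamma)=w(S)-1 .$$
This condition does not depend on $\tau$, and it implies $\operatorname{lk}(\gamma)=0$.

**Theorem 1.** *Let $g=0$. Then $L$ spans a global section if and only if there is no obstruction. It suffices to check orbits of period at most the constant $A$ defined in §3.1.*

An obstruction of type $S$ has $\mu^\tau_{CZ}=2w(S)-2$, or is degenerate with $\mu^\tau_{CZ}=2w(S)-3$. Since $2-C_0\le w(S)\le C_0$, Theorem 1 contains (K2), and it needs no global trivialization. For Hopf links $m_1=m_2=0$. So in the nondegenerate case only the indices $\{0,2\}$ matter, which is stronger than the expectation in [HSW].

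For general $g$, let $Y$ be the result of page-framed surgery on $L$. It is the mapping torus of the capped-off page.

**Theorem 2.** *Let $g$ be arbitrary and assume $b_1(Y)=1$. The following are equivalent.*

1. *$L$ spans a global section.*
2. *There is $c>0$ such that $\operatorname{lk}(\gamma)\ge c\cdot\operatorname{period}(\gamma)$ for every closed orbit $\gamma\subset M\setminus L$.*
3. *The closed orbits in $M\setminus L$ with $\operatorname{lk}\le g$ have bounded periods.*

For nondegenerate $\alpha$, condition (3) says that only finitely many closed orbits have $\operatorname{lk}\le g$.

The hypothesis $b_1(Y)=1$ says that the monodromy fixes no nonzero class in $H_1$ of the capped page. Equivalently,
$$\text{every class in }H^1(M\setminus L;\mathbb R)\text{ vanishing on all }\gamma_i'\text{ is a multiple of }[\beta].\tag{1}$$
It holds for every planar open book, and whenever $L$ is a knot in a rational homology sphere. It also holds for links with positive pairwise linking numbers $\ell_{ij}$ in a rational homology sphere. Indeed, the meridian values $t_i$ of a class as in (1) satisfy $\sum_{j\ne i}\ell_{ij}(t_j-t_i)=0$, so they are all equal.

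I do not know whether $b_1(Y)=1$ can be dropped, or whether (3) can be weakened to positivity of all linking numbers.

The next result shows that no type can be omitted from Theorem 1, and that (K2) has no literal analogue when $g\ge2$.

**Proposition 3.** *Let $\Theta$ support $\xi$. In each case below there is a contact form for $\xi$ that satisfies the standing assumptions, for which $L$ spans no global section, and which has the stated property.*

*(a) Given $g=0$ and $S\ne\emptyset$: the only closed orbits with $\operatorname{lk}\le0$ are the iterates of one obstruction of type $S$.*

*(b) Given $g\ge2$, a trivialization of $\xi$ and $N>0$: every closed orbit in $M\setminus L$ with $|\mu_{CZ}|\le N$ has $\operatorname{lk}>0$.*

**Methods.** Theorem 1 starts from the curves constructed in [HSW] and uses an index count in the spirit of [HWZ2, W3].

For Theorem 2 holomorphic pages are unavailable, since they have index $2-2g$. We cap off the binding as in [El], embed the resulting hypersurface in $S^1\times Y$, and stretch closed curves through many points. The curves break into a long chain that nearly closes up and meets every invariant measure positively. Chains of curves through marked points are used in [CHP, CDR, EH]. Stretching of closed curves is used in [Ed, P].

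## 2. A normal form near the binding

**Lemma 4.** *After an isotopy of $\Theta$ preserving $L$, there is a tubular neighbourhood $U=\{s\le s_0\}$ of $L$ with coordinates $(\theta,z)$, where $z=\sqrt{s/\pi}\,e^{2\pi i\varphi}$ and $\theta,\varphi\in\mathbb R/\mathbb Z$, in which*
$$\Pi=\varphi,\qquad \alpha=\frac{d\theta+s\,d\varphi}{u},\qquad \beta(R)=\partial_su\ge c>0\ \text{ on }U\setminus L .$$
*Here $u$ is smooth and positive. There is also a contact form $\alpha_0$ for $\xi$ whose Reeb field satisfies $\beta(R_0)\ge c$ on all of $M\setminus L$.*

*Proof.* The Thurston–Winkelnkemper construction and Giroux's uniqueness theorem [G] give $\alpha_0$, and coordinates in which $\Pi=\varphi$ and $\xi=\ker(d\theta+s\,d\varphi)$. The identity $\beta(R)=\partial_su$ follows from $\beta\wedge d\alpha=\beta(R)\,\alpha\wedge d\alpha$. It remains to make the linearized flow along $L$ turn every ray with positive speed.

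Call a path in $Sp(2)$ with this property *positive*. The endpoints of positive paths from the identity form an open, conjugation-invariant semigroup $\mathcal P\subset\widetilde{Sp}(2)$. It contains all rotations by positive angles, and hence all elliptic elements of positive rotation number.

Any other element of positive rotation number is $r^kh$, where $r$ is rotation by $\pi$, $k\ge1$, and $h$ has rotation number zero. If $h$ is trivial or parabolic, it has conjugates arbitrarily near the identity, so $r^kh\in\mathcal P$. For hyperbolic $h$, let $J_0$ be the quarter turn and let $D\in Sp(2)$ be positive and diagonal. Then $J_0\cdot DJ_0D^{-1}=rD^{-2}$, so again $r^kh\in\mathcal P$.

Thus the linearized flow along $\gamma_i$ is homotopic, with fixed ends, to a positive path. We may smooth this path so that its generator is periodic. The two paths differ by a contractible loop in $Sp(2)$. A contraction of the loop is generated by Hamiltonians quadratic in $z$. Cut off and used as contact Hamiltonians, they give a contact isotopy that fixes $L$ pointwise and realizes this change of frame. Transport $\Theta$, $\alpha_0$ and the coordinates by it, and shrink $U$. ∎

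We write $\min_\delta$ for a regularized minimum. It is smooth, lies in $[\min-\delta,\min]$, and equals $\min$ when its arguments differ by at least $\delta$. Its partial derivatives are nonnegative with sum 1. We define $\max_\delta$ similarly. Since $L$ is invariant, we also have:

**(E)** For every $T$ there is a neighbourhood of $L$ from which no trajectory reaches $\partial U$ in time at most $T$.

## 3. Proof of Theorem 1

If $L$ spans a global section, all closed orbits off $L$ have $\operatorname{lk}>0$, so there is no obstruction. For the converse, by (K1) it suffices to prove:

$(*)$ *If some closed orbit $\gamma_0\subset M\setminus L$ has $\operatorname{lk}(\gamma_0)=0$, then there is an obstruction of period at most $A$.*

### 3.1. Reductions and cited facts

By [W1], as used in [HSW, §3.3], there is a nondegenerate form $\alpha_+>\alpha$ with a holomorphic open book in the page class. The $\gamma_i$ are orbits of $\alpha_+$ with $\mu^\Theta_{CZ}=1$, and all closed orbits of $\alpha_+$ off $L$ have $\operatorname{lk}>0$. Put $A=\int_L\alpha_+$.

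*We may assume $0<\rho^\Theta(\gamma_i)<1$.* Replace $u$ by $\max_\delta\big(u,\ u(\theta,0)+2\delta+\varepsilon s\big)$ with $\varepsilon<c$ small. This decreases $\alpha$ and changes it only where $s\le3\delta/(c-\varepsilon)$. It keeps $\beta(R)\ge\varepsilon$ on $U\setminus L$ and gives $\beta(R)=\varepsilon$ near $L$. For small $\delta$ the orbit $\gamma_0$ is unaffected. By (E), every obstruction of period at most $A$ for the new form avoids the modified region.

*We may assume $\alpha$ is nondegenerate.* Approximate $\alpha$ in $C^\infty$ by nondegenerate forms keeping $L\cup\gamma_0$ as closed orbits. Their obstructions of period at most $A$ subconverge to a closed orbit of $\alpha$. The limit is not in $L$, since $\beta$ is positive on the approximating Reeb fields in $U\setminus L$. Homology classes and rotation numbers pass to the limit.

So now $\alpha$ is nondegenerate and $\mu^\Theta_{CZ}(\gamma_i)=1$. Fix a cylindrical almost complex structure $\tilde J$ for $\alpha$. On the cobordism $\mathbb R\times M$ from $\alpha_+$ down to $\alpha$, fix a compatible $\bar J$ that makes $\mathbb R\times L$ holomorphic and is generic on $(-1,1)\times(M\setminus L)$. Windings at ends on $L$ are measured in the page framing. We use SFT compactness [BEHWZ] and four facts.

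**(F1)** [HSW, Lemma 3.14 and Proposition 3.8]. There is a sequence of $\bar J$-holomorphic spheres in $\mathbb R\times(M\setminus L)$ whose minimal heights tend to $-\infty$. Each has exactly $n$ punctures, which are positive and asymptotic to $\gamma_1,\dots,\gamma_n$ with winding zero. This needs no linking assumption on $\alpha$.

**(F2)** [D]. Somewhere injective $\bar J$-curves meeting $(-1,1)\times(M\setminus L)$ have nonnegative index.

**(F3)** [HWZ1]. For a genus zero $\tilde J$-curve of positive $d\alpha$-area with $e$ even punctures,
$$0\le2\operatorname{wind}_\pi\le\operatorname{ind}-2+e .$$
If $\operatorname{wind}_\pi=0$, its projection to $M$ is an immersion positively transverse to $R$.

**(F4)** [W2]. An immersed genus zero curve of index 2 with only odd punctures is regular, and its nonzero infinitesimal normal deformations vanish nowhere. Hence nearby curves cover a neighbourhood of each of its points.

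### 3.2. Configurations

A *configuration* is a finite tree with the following properties.

- Each vertex is a nonconstant finite energy punctured sphere in $\mathbb R\times(M\setminus L)$. It is either *upper* ($\bar J$-holomorphic) or *lower* ($\tilde J$-holomorphic). At least one vertex is lower.
- Each edge matches a negative puncture of a vertex with a positive puncture of a lower vertex, at the same closed orbit in $M\setminus L$.
- There are exactly $n$ unmatched punctures, called *free*. They are positive and asymptotic to $\gamma_1,\dots,\gamma_n$ with winding zero.

Cut an edge with orbit $\gamma$, and consider the subtree in which it is a negative puncture. Let $S$ index the free punctures of that subtree. Every vertex has a positive puncture, so $S\ne\emptyset$. Projecting the subtree to $M\setminus L$ and using Stokes' theorem gives
$$[\gamma]=\sum_{i\in S}[\gamma_i'],\qquad\operatorname{period}(\gamma)\le A.\tag{2}$$
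In particular, every loop on a vertex has $\operatorname{lk}=0$.

**Lemma 5.** *Take an SFT limit of the curves in (F1) and delete the cylinders $\mathbb R\times\gamma_i$. The result is a configuration. Likewise, take an SFT limit of $\tilde J$-curves each of which can replace a fixed lower vertex of a configuration. After deleting those cylinders, substituting the limit for that vertex gives a configuration.*

*Proof.* The first steps follow [HSW, §3.2]. Let $v$ be a nonconstant component of the limit that is not contained in $\mathbb R\times L$. Loops on $v$ avoiding nodes and $\mathbb R\times L$ are limits of loops on the approximating curves, so they have $\operatorname{lk}=0$. Therefore:

- $v$ misses $\mathbb R\times L$, by positivity of intersections;
- its ends on $L$ have winding zero;
- it has no negative end on $L$, since $\rho^\Theta>0$ forces winding at least 1 there;
- it has no end at an orbit of $\alpha_+$ off $L$.

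Descending through the levels, we see that each level has at most one positive puncture on $\gamma_i$, and that this puncture is simple. So the nonconstant components in $\mathbb R\times\gamma_i$ are unbranched cylinders, forming a chain that hangs from the top puncture. They carry no nodes, since no other nonconstant component meets $\mathbb R\times\gamma_i$. Delete them, and in the second case perform the substitution.

Suppose there is a node. Cutting all nodes leaves at least two nonconstant pieces, by stability and genus zero. The free punctures of each such piece form a nonempty set $S$ with $\sum_{i\in S}[\gamma_i']=0$. So each piece has all $n$ free punctures, which is absurd.

Finally, the bottom level supplies a lower vertex. A remaining component in a symplectization level of $\alpha_+$ would have no edges, so there is none. ∎

For a vertex $v$ with puncture set $\Gamma_v$, the Fredholm index is
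$$\operatorname{ind}v=\#\Gamma_v-2+\sum_{+}\mu^\tau_{CZ}-\sum_{-}\mu^\tau_{CZ},$$
where a free puncture contributes $2m_i+1$. Summing over a tree, a configuration has total index $2w(\{1,\dots,n\})-2=2$. The subtree used in (2) has total index
$$2w(S)-1-\mu^\tau_{CZ}(\gamma).\tag{3}$$

If $v$ has $e_v$ even punctures, we claim that
$$\operatorname{ind}v\equiv e_v\pmod 2,\qquad \operatorname{ind}v\ge\min(0,2-e_v).\tag{4}$$
The congruence follows from the formula. For the inequality there are three cases.

- An upper vertex has distinct simple positive ends, so it is somewhere injective. It also has a negative end. By (F2), $\operatorname{ind}v\ge0$.
- A lower vertex of positive $d\alpha$-area has $\operatorname{ind}v\ge2-e_v$ by (F3).
- Any other vertex covers a trivial cylinder over an orbit of rotation number $\rho$, with end multiplicities $a_k$ above and $b_l$ below. Its index is $\#\Gamma_v-2\ge0$ if the orbit is hyperbolic. It is $2\big(\sum\lceil a_k\rho\rceil-\sum\lfloor b_l\rho\rfloor-1\big)\ge0$ if the orbit is elliptic.

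**Lemma 6.** *If the orbit of an edge has even Conley–Zehnder index, it is an obstruction.*

*Proof.* Cut all even edges, and call the resulting subtrees *blocks*. Let $e_B\ge1$ be the number of even punctures of a block $B$. We claim that $\operatorname{ind}B\ge2-e_B$. For $e_B\ge2$ this follows by summing (4). For $e_B=1$, (4) shows that $\operatorname{ind}B$ is nonnegative and odd.

The blocks form a tree with valences $e_B$, so $\sum_B(2-e_B)=2$. This equals the total index. Hence $\operatorname{ind}B=2-e_B$ for every $B$.

If $k$ blocks lie on one side of an even edge, their valences sum to $2k-1$, so their total index is 1. By (3), $\mu^\tau_{CZ}(\gamma)=2w(S)-2$. A nondegenerate even orbit has $\rho^\tau=\mu^\tau_{CZ}/2$. Together with (2), this proves the lemma. ∎

### 3.3. Proof of $(*)$

Suppose there is no obstruction of period at most $A$. Then no configuration has an even edge.

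Every configuration has a vertex $v$ without negative punctures. It is lower and has positive $d\alpha$-area. By (F3), every lower vertex of positive area has index at least 2, and by (4) all vertices have nonnegative index. So $v$ is the only lower vertex of positive area, $\operatorname{ind}v=2$, and $\operatorname{wind}_\pi(v)=0$. Call $v$ the *main vertex*.

By Lemma 5 a configuration exists. Let $S_0$, possibly empty, index the free punctures of its main vertex. Let $G\subset M\setminus L$ be the union of the projections of all main vertices, of all configurations, whose free punctures are indexed by $S_0$.

*$G$ is open.* By (F4), it suffices to show that a curve $v'$ near a main vertex $v$ can replace it. Outside its ends on $L$, the curve $v'$ misses $\mathbb R\times L$. On an end at $\gamma_i$, the initial loop has winding zero, so the intersection number with $\mathbb R\times\gamma_i$ equals the asymptotic winding. The former is nonnegative. The latter is nonpositive because $\mu^\Theta_{CZ}(\gamma_i)=1$. So both vanish.

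Let $P$ be the union of the $\gamma_i$ with $i\in S_0$ and of the finitely many closed orbits in $M\setminus L$ of period at most $A$.

*$G\setminus P$ is closed in $M\setminus P$.* Take main vertices whose projections contain points $p_k\to p\notin P$. After passing to a subsequence, they have the same asymptotic orbits and they converge. Lemma 5 gives a new configuration. Its main vertex has the same set $S_0$, and all other components of the limit project into $P$. Hence $p\in G$.

Since $M\setminus P$ is connected, it is contained in $G$. But $G$ misses $L$. Therefore $L\subset P$, that is, $S_0=\{1,\dots,n\}$.

These main vertices then have no matched punctures, because a matched positive puncture would lead to a further free puncture. So the closedness argument works with $P$ replaced by $L$, and $G=M\setminus L$.

In particular, one of these curves projects to a surface that meets $\gamma_0$ and is positively transverse to $R$. Its dual class agrees with $[\beta]$ on the tori around the $\gamma_i$, and loops on these tori generate $H_1(M\setminus L)$. Thus $\operatorname{lk}(\gamma_0)>0$, a contradiction. ∎

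## 4. Proof of Theorem 2

The flow extends smoothly to the compact manifold obtained by blowing up $L$ in polar coordinates. Every class in $H^1(M\setminus L;\mathbb R)$ has a representative that is smooth there, and hence bounded on $R$. The form $\beta$ is one such representative [H, §§2–3].

Assume (1). An ergodic measure on $M\setminus L$ gives positive mass to some flow box over the section. Closing up generic trajectories shows that $\int\beta(R)\,d\mu>0$. The same holds for measures on the boundary tori, by Lemma 4. The invariant probability measures on the blow-up form a compact set, so (2) follows.

Clearly (2) implies (3). The rest of this section proves (3) ⇒ (1).

### 4.1. Hypersurfaces in a closed symplectic manifold

**Lemma 7.** *There are a symplectic form $\Omega$ on $X=S^1\times Y$ and a number $\varepsilon>0$ with the following properties. For every large $j$ there is a closed manifold $Y_j$ with a stable Hamiltonian structure $(\lambda_j,\omega_j)$, where $d\lambda_j=f_j\omega_j$, and with Reeb field $R_j$, such that:*

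*(a) $Y_j$ is obtained by gluing solid tori to $M\setminus U_j$ so that the $\gamma_i'$ bound meridian disks. The neighbourhoods $U_j$ shrink to $L$, and $(\lambda_j,\omega_j)=(\alpha,d\alpha)$ on $M\setminus U_j$. The form $\beta$ extends over $Y_j$, with $\beta(R_j)\ge c$ outside $M\setminus U$.*

*(b) $\varepsilon|f_j|\le\frac12$, and $\big([-\varepsilon,\varepsilon]\times Y_j,\ \omega_j+d(t\lambda_j)\big)$ embeds symplectically in $X$. The embedding preserves $\beta$, and $Y_j$ is homologous to $\{pt\}\times Y$.*

*(c) The capped page $F$ is symplectic, and there is a symplectic torus $H$ with $F^2=H^2=0$ and $F\cdot H=1$.*

*Proof. Flattening the ends.* Put $\delta=\frac14\min u$ and $u_j=\min_\delta(u,js)$. Define a contact form $\alpha_j$ on $M\setminus L$ by replacing $u$ with $u_j$. It equals $\alpha$ outside $U_j=\{js<\max u+\delta\}$, and $\partial_su_j\ge c$. Where $x:=1/u_j$ is at least $x_1:=2/\min u$, we have $u_j=js$, so
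$$\alpha_j=x\,d\theta+j^{-1}d\varphi .$$
Call this region the *flat end*.

Apply the same construction once to $\alpha_0$, and multiply by a small constant. We obtain a contact form $\alpha_*$ for $\xi$ on $M\setminus L$ with $\beta(R_*)>0$. On ends $\{x\ge x_0\}$, where $x=\kappa/s$ and $x_0<1/(2\max u)$, it equals $x\,d\theta+\kappa\,d\varphi$.

*Embedding the symplectization.* On $\mathbb R_\sigma\times(M\setminus L)$ put $\Lambda=\alpha_*+\sigma\beta$. Then $\Omega=d\Lambda$ is symplectic. Its Liouville field is the sum of $\sigma\partial_\sigma$ and a $\sigma$-invariant field. On the ends, with $y=\kappa+\sigma$, we have $\Lambda=x\,d\theta+y\,d\varphi$, and the Liouville field is $x\partial_x+y\partial_y$. So it is complete.

The Liouville field is annihilated by $\beta$. Along $\{\sigma=0\}$ its $\sigma$-component is $1/\beta(R_*)>0$, so each flow line crosses this hypersurface at most once. Its flow therefore defines an exact, $\Pi$-preserving embedding $\iota$ of the whole symplectization of $(M\setminus L,\xi)$. For $s\le\kappa/x_0$ and $x\ge x_0$, the map $\iota$ sends the covector $x(d\theta+s\,d\varphi)$ to the point with coordinates $(x,y)=(x,xs)$.

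Consider the covectors $(1+t)\alpha_j$ with $|t|\le\frac12$. By this formula, those lying outside the flat end are mapped into a compact set independent of $j$. Those over the flat end are mapped into $\{y=(1+t)/j\}$.

*Closing up.* Choose $x_2>2x_1$ so that this compact set misses $\{x\ge x_2\}$, and put $x_3=x_2+1$. Cut the ends at $x=x_3$ and collapse the $\theta$-circles there. This gives a $\sigma$-invariant symplectic form on $\mathbb R\times Y$. Divide by a large translation in $\sigma$, independent of $j$, to obtain $X$. A component of $\{x=x_3\}$ serves as $H$, which proves (c).

Define $Y_j$ by cutting and collapsing the flat end at $x_3$ in the same way, and let $\omega_j$ be induced by $d\alpha_j$. Fix a function $\chi$ with $\chi(x)=x$ for $x\le x_2$ and $\chi=0$ near $x_3$. Put $\lambda_j=\chi(x)\,d\theta+j^{-1}d\varphi$ on the flat end, and $\lambda_j=\alpha_j$ elsewhere. On the flat end $f_j=\chi'$ and $R_j=j\partial_\varphi$. Elsewhere $f_j=1$. This gives (a).

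Choose $\varepsilon$ with $\varepsilon\max|\chi'|\le\frac12$. Embed the collar by $\iota((1+t)\alpha_j)$ off the flat end, and by
$$(t,x)\longmapsto\big(x+t\chi(x),\ (1+t)/j\big)$$
on it. The formulas agree where $x\le x_2$, and both pull $\Omega$ back to $\omega_j+d(t\lambda_j)$. The slice $\{t\}\times Y_j$ is mapped bijectively to the truncated image of the graph of $(1+t)\alpha_j$. These images are disjoint, so the map is an embedding. Finally, $Y_j$ crosses a $\sigma$-circle in $H$ once, positively. Since it lifts to $\mathbb R\times Y$, it is homologous to $\{pt\}\times Y$. ∎

### 4.2. Holomorphic currents

A *holomorphic current* is a locally finite sum of proper holomorphic curves with positive integer multiplicities. We use Taubes's compactness theorem [T2, Proposition 3.3]. In dimension four, a sequence of such currents with bounded area subconverges to a holomorphic current, both as currents and as point sets on compact subsets.

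**Lemma 8.** *For all large $m$, every $\Omega$-compatible almost complex structure and any $m$ points of $X$, there is a holomorphic current in the class $D_m=gH+mF$ through these points.*

*Proof.* Since $b_1(Y)=1$, we have $b_1(X)=2$ and $b^+(X)=1$. The product of the two generators of $H^1(X;\mathbb Z)$ is dual to $F$. Let $K$ be the canonical class, and let $SW$ denote the Seiberg–Witten invariant in Taubes's chamber. For a class $D$ with $D^2-K\cdot D=2d\ge0$ we use two theorems.

- If $SW(D)\ne0$, then for every compatible almost complex structure and any $d$ points there is a holomorphic current in class $D$ through them [T1].
- The wall-crossing formula [LL] and charge conjugation give
$$SW(D)\pm SW(K-D)=\pm\tfrac12(2D-K)\cdot F .$$

By adjunction, $K\cdot F=2g-2$ and $K\cdot H=0$. Hence $D_m^2-K\cdot D_m=2m$ and $\frac12(2D_m-K)\cdot F=1$. For large $m$ the class $K-D_m$ has negative area, so $SW(K-D_m)=0$. Thus $SW(D_m)=\pm1$. ∎

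Fix a cylindrical almost complex structure $J$ for $\alpha$ on $\mathbb R_a\times M$. Area is measured by $da\wedge\alpha+d\alpha$.

**Lemma 9.** *Let $p\in M\setminus L$ be nonperiodic and let $E>0$. Let $W\Subset M\setminus L$ be an open set containing $\phi^{[-E-2,E+2]}(p)$. Let $\mathcal K$ be the set of $J$-holomorphic currents in $(-1,1)\times W$ of area at most $E$.*

*(a) There is a neighbourhood $V$ of $p$ such that every $C\in\mathcal K$ through $(0,p)$ meets $(-1,1)\times\phi^{(-1,1)}(p')$ for all $p'\in V$.*

*(b) There is $\hbar>0$ such that every $C\in\mathcal K$ coming within distance $\hbar$ of $\{0\}\times\phi^{[0,1]}(p)$ has $\int_Cd\alpha\ge\hbar$.*

*Proof.* The set $\mathcal K$ is compact. No member contains an open piece of the holomorphic strip $(-1,1)\times\phi^{[-E-2,E+2]}(p)$. Otherwise, by unique continuation, it would contain the whole strip, whose area exceeds $E$.

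So intersections with the strip are isolated and positive. They persist under small changes of both the current and the strip. With compactness, this gives (a).

If (b) failed, some member of $\mathcal K$ would meet the strip and have zero $d\alpha$-area. It would be tangent to $\langle\partial_a,R\rangle$, and so would contain a piece of the strip. ∎

### 4.3. A linking bound

An *orbit set* is a finite sum of simple closed orbits with positive integer multiplicities.

**Lemma 10.** *Given $A_0$, there are constants $r$ and $C$, and a partition of the orbit sets of $R$ of total period at most $A_0$ into $r$ classes, with the following property. If $\mathbf b,\mathbf b'$ lie in one class, there is a closed 1-form $\eta$ on $M\setminus(\mathbf b\cup\mathbf b')$ with $|\eta(R)|\le C$ whose meridian periods are the multiplicities of $\mathbf b-\mathbf b'$.*

*Proof.* By Arzelà–Ascoli these orbit sets form a compact space of currents. So it suffices to treat $\mathbf b,\mathbf b'$ near a fixed orbit set $\mathbf c$.

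Choose disjoint tubes $\mathbb R/\mathbb Z\times\{|\zeta|\le1\}$ around the orbits of $\mathbf c$, in which $R$ is a positive multiple of $\partial_t+v(t,\zeta)$. Consider an orbit of multiplicity $k$ in $\mathbf c$. A nearby $\mathbf b$ meets each disk of its tube in $k$ points $\zeta_1(t),\dots,\zeta_k(t)$, counted with multiplicity and all near 0. Put $P_{\mathbf b}=\prod_l(\zeta-\zeta_l(t))$. Then
$$\left|\frac{(\partial_t+v)P_{\mathbf b}}{P_{\mathbf b}}\right|=\left|\sum_l\frac{v(t,\zeta)-v(t,\zeta_l)}{\zeta-\zeta_l}\right|\le k\operatorname{Lip}(v).$$
Take $\eta=\frac1{2\pi}d\arg(P_{\mathbf b}/P_{\mathbf b'})$ on $|\zeta|\le\frac12$. On $|\zeta|\ge\frac12$ the quotient is close to 1. There we multiply its principal argument by a fixed cutoff function before differentiating, and then extend by zero. ∎

### 4.4. Proof of (3) ⇒ (1)

Let $T_*$ bound the periods in (3). Applying (3) to iterates shows that every closed orbit off $L$ has $\operatorname{lk}\ge1$.

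Suppose (1) fails. By (K3) there is an ergodic probability measure $\mu$ on $M\setminus L$ with $\int\beta(R)\,d\mu\le0$. It is not carried by a closed orbit. Choose a nonperiodic, Birkhoff generic point $p\in\operatorname{supp}\mu\setminus L$ and times $T_\nu\to\infty$ such that
$$\phi^{T_\nu}(p)\to p,\qquad \limsup_\nu\int_0^{T_\nu}\beta(R)(\phi^tp)\,dt\le0.\tag{5}$$
If the mean is negative, this follows from the recurrence and ergodic theorems. If it is zero, apply Atkinson's theorem [A] to an ergodic time-$t$ map. That theorem gives, for almost every point, returns along which the Birkhoff sums of a function of mean zero tend to zero.

Below, the constants $C_1,C_2,C_3,A_0,E_0,r$ and the set $V$ do not depend on the parameters $m,j,N$.

**Step 1: stretching.** Choose a cylindrical almost complex structure on $\mathbb R\times Y_j$ equal to $J$ over $M\setminus U_j$. Identify $[-\varepsilon/2,\varepsilon/2]$ linearly with $[0,(m+1)N]$. This makes part of the collar in Lemma 7 a long cylindrical neck. Its almost complex structure is $\Omega$-compatible, and we extend it compatibly over $X$.

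Lemma 8 gives a current $C$ in class $D_m$ through the points $(kN,p)$, for $k=1,\dots,m$. Write $C_{[a,a']}$ for its part between two heights in the neck. For a regular height $a$, let $\mathcal A(a)$ be the integral of $\lambda_j$ over the slice of $C$ at height $a$. On the collar $\Omega=(1+tf_j)\omega_j+dt\wedge\lambda_j$. Together with Stokes' theorem, this gives
$$\frac12\int_{C\cap\text{neck}}\omega_j+\varepsilon\cdot\operatorname{mean}(\mathcal A)\le\Omega(D_m),\qquad |\mathcal A(a')-\mathcal A(a)|\le\frac1{2\varepsilon}\int_{C_{[a,a']}}\omega_j.\tag{6}$$
So the $\omega_j$-area in the neck and all values $\mathcal A(a)$ are at most $C_1m$. The area of $C_{[a,a']}$ is $\int_a^{a'}\mathcal A$ plus its $\omega_j$-area.

Fix $m$ and $j$, and let $N\to\infty$. For $k=0,\dots,m$ choose regular heights $a_k\in(kN+5,(k+1)N-5)$ such that the $\omega_j$-area of $C_{[a_k-1,a_k+1]}$ tends to zero. After translation, these pieces subconverge to currents of finite area and zero $\omega_j$-area. Such currents are cylinders over orbit sets $\mathbf a_k$ of $R_j$.

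The slice at $a_k$ eventually lies in any given neighbourhood of $\mathbf a_k$, and is homologous to $\mathbf a_k$ there. Also $\mathcal A(a_k)$ tends to the total period of $\mathbf a_k$. So this period is at most $C_1m$, and by Lemma 7(b),
$$\int_{\mathbf a_k}\beta=D_m\cdot F=g .$$

Now take $j$ large in terms of $m$. By (E), each orbit in $\mathbf a_k$ either is an orbit of $R$ in $M\setminus U_j$, or stays in the region where $\beta(R_j)\ge c$. In both cases its $\beta$-period is a positive integer. So there are at most $g$ orbits, counted with multiplicity, and each has $\beta$-period at most $g$. Hypothesis (3) now bounds the total period of $\mathbf a_k$ by
$$A_0=g\max(T_*,g/c).$$

Call $k\in\{1,\dots,m\}$ *good* if $C_{[a_{k-1},a_k]}$ has $\omega_j$-area at most $2C_1$. At least $m/2$ indices are good. By (6), for good $k$ and large $N$, the area of $C_{[kN-1,kN+1]}$ is at most
$$E_0=2(A_0+1+C_1/\varepsilon)+2C_1.$$
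Let $V$ be given by Lemma 9(a) for $(p,E_0)$, and let $r$ be given by Lemma 10 for $A_0$. Note that $\mu(V)>0$.

**Step 2: a chain that nearly closes.** Fix $m$ and let $j\to\infty$. Pass to a subsequence along which each orbit of each $\mathbf a_k$ either converges smoothly to a closed orbit in $M\setminus L$, or leaves every compact subset of $M\setminus L$. The limits of the first kind form an orbit set $\mathbf b_k$ of $R$, of total period at most $A_0$.

For each $j$ take $N$ so large that the slices have the same limiting behaviour as the $\mathbf a_k$. We may assume that the set of good indices does not depend on $j$.

By the pigeonhole principle, there are $k<l$ such that $\mathbf b_k$ and $\mathbf b_l$ lie in one class of Lemma 10, and $(k,l]$ contains at least
$$m'=\frac m{2r}-1$$
good indices. Put $Z_j=C_{[a_k,a_l]}$ and $L'=L\cup\mathbf b_k\cup\mathbf b_l$.

For large $j$, the boundary of $Z_j$ avoids any given compact subset of $M\setminus L'$. So intersection numbers $Z_j\cdot(\mathbb R\times\ell)$ define a class $z_j\in H^1(M\setminus L')$. For each fixed loop $\ell$, the value $z_j(\ell)$ is this intersection number once $j$ is large.

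On the meridians of $\mathbf b_k\cup\mathbf b_l$, the values of $z_j$ are the multiplicities of $\mathbf b_l-\mathbf b_k$. So if $\eta$ is the form from Lemma 10, then $z_j-[\eta]$ extends to a class on $M\setminus L$.

Take $\gamma_i'$ very near $\gamma_i$. It bounds a meridian disk of a solid torus in $Y_j$. Up to sign, $z_j(\gamma_i')$ is the difference of the $\beta$-periods of the parts of $\mathbf a_l$ and $\mathbf a_k$ in that solid torus. Hence $|z_j(\gamma_i')|\le g$. Also $\int_{\gamma_i'}\eta=\int_{\gamma_i}\eta$, which is bounded by Lemma 10.

By statement (1) of the introduction, which is the hypothesis $b_1(Y)=1$, the class $z_j-[\eta]$ therefore lies within a bounded distance of the line $\mathbb R[\beta]$. The bound does not depend on $m$ or $j$. Using fixed representatives of a basis of $H^1(M\setminus L;\mathbb R)$ that are bounded on $R$, we obtain
$$z_j=q_j[\beta]+[\eta_j],\qquad q_j\in\mathbb R,\qquad |\eta_j(R)|\le C_2.\tag{7}$$
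The closed forms $\eta_j$ are bounded on compact subsets of $M\setminus L'$, uniformly in $j$.

**Step 3: room to close trajectories.** We claim that for any nonperiodic $p'$, after passing to a subsequence, some point of $\phi^{[0,1]}(p')$ has a ball neighbourhood in $M\setminus L'$ that misses the projections of all $Z_j$.

Since $m$ is fixed, (6) bounds the area in every slab of height 2, uniformly in $j$. Apply Lemma 9(b) to $p'$ with this bound. The total $\omega_j$-area is bounded. So the heights at which $Z_j$ comes within $\hbar$ of $\mathbb R\times\phi^{[0,1]}(p')$ are covered by a bounded number of intervals of length 4.

Translate these intervals to $[-2,2]$ and pass to limits in $(-3,3)\times W$. As in Lemma 9, each of the finitely many limits meets $[-2,2]\times\phi^{[0,1]}(p')$ in a finite set. Any point of the segment outside the projections of these finite sets proves the claim.

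**Step 4: a lower bound on $q_j$.** The mean of $\beta(R)$ for the contact volume is
$$c_*=\int_L\alpha\Big/\int_M\alpha\wedge d\alpha>0 .$$
So there is a recurrent point $p'\notin L'$ along whose orbit the time average of $\beta(R)$ is at least $c_*$.

If $p'$ is periodic, let $\ell'$ be its closed orbit. Otherwise let $\ell'$ be a long segment of its trajectory, closed by a short arc in the ball from Step 3. Let $T'$ be the flow time along $\ell'$. We may arrange that $\operatorname{lk}(\ell')\ge c_*T'/2$ and $\int_{\ell'}\eta_j\le(C_2+1)T'$ for all $j$.

For large $j$, positivity of intersections gives $z_j(\ell')\ge0$. So by (7),
$$q_j\ge-C_3,\qquad C_3=2(C_2+1)/c_* .\tag{8}$$

**Step 5: the contradiction.** Apply Step 3 to $p$. The point obtained lies on the orbit of $p$, so it is also generic and satisfies (5). Follow it for a large time $T=T_\nu$, and close up by a short arc in its ball to obtain a loop $\ell$.

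Since $\operatorname{lk}(\ell)$ is an integer, for large $\nu$ we have
$$-(\|\beta(R)\|_\infty+1)\,T\le\operatorname{lk}(\ell)\le0,\qquad \int_\ell\eta_j\le(C_2+1)T\ \text{ for all }j .$$
Moreover, during $[1,T-1]$ the trajectory spends time at least $\frac23\mu(V)T$ in $V$. Fix such an $\ell$, and then take $j$ large.

For each good index in $(k,l]$, apply Lemma 9(a) to the slab around the corresponding marked point. Every time spent in $V$ is within 1 of a time at which $\mathbb R\times\ell$ meets $Z_j$ in that slab. So each of these disjoint slabs contains at least $\mu(V)T/3$ intersection points.

The closing arc misses the projection of $Z_j$. Also $Z_j$ contains no piece of the strip over the trajectory, because its boundary avoids $\ell$. Hence all intersections are isolated and positive. With (7) and (8), we get
$$\tfrac13\,m'\mu(V)\,T\ \le\ z_j(\ell)\ \le\ \big(C_3(\|\beta(R)\|_\infty+1)+C_2+1\big)\,T .$$
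This bounds $m'=m/(2r)-1$ by a constant independent of $m$. Since $m$ can be arbitrarily large, we have a contradiction. ∎

## 5. Proof of Proposition 3

Let $c$ be an oriented embedded circle in the interior of the page. Suppose $\lambda$ is a 1-form on the page with $d\lambda>0$, positive along the boundary, and with $h_0=\int_c\lambda>0$. After adding an exact form, $\lambda=(h_0+r)\,dx$ in annulus coordinates around $c=\{r=0\}$.

Use the Thurston–Winkelnkemper form $K\,dt+\lambda_t$, where $t=\Pi$ and $\lambda_t=\lambda$ for $t$ near 0. Modify it near $c\times\{0\}$ in two ways:

- replace $h_0+r$ by a function $h(r,t)$ that equals $h_0+r^3+rt^2$ near the origin and has $\partial_rh>0$ away from the origin;
- add the pagewise differential of a cutoff of the function $tr$.

The resulting form satisfies
$$\alpha\wedge d\alpha=dt\wedge(K\,d\lambda_t+\dot\lambda_t\wedge\lambda_t).$$
Here $d\lambda_t\ge0$ vanishes only along $c\times\{0\}$, where $\dot\lambda_t\wedge\lambda_t=h_0\,dr\wedge dx>0$. So $\alpha$ is contact for large $K$. Extend it over the binding in the usual way, with positive rotation numbers.

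Interpolating $h$ back to $h_0+r$ deforms $\alpha$ through forms adapted to $\Theta$. By the theorems of Gray and Giroux, $\alpha$ defines $\xi$ after an isotopy preserving $L$.

Near $c\times\{0\}$ the Reeb field is a positive multiple of
$$\partial_x+(3r^2+t^2)\,\partial_t-2rt\,\partial_r .$$
So $c$ is a closed orbit with $\operatorname{lk}(c)=0$, and $L$ spans no global section. All closed orbits off $L\cup c$ have $\operatorname{lk}>0$. The transverse linearized flow along $c$ is trivial in the frame $(\partial_r,\partial_t)$. Hence $\rho^\tau(c)$ is the winding number of $c$ for the framing of the page induced by the trivialization $\tau$ of $\xi$.

(a) Choose $c$ separating the $\gamma_i$ with $i\in S$ from the other boundary components, oriented so that $[c]=\sum_{i\in S}[\gamma_i']$. Choose $\lambda$ with all boundary periods equal to 1, and with area less than 1 on the region between $c$ and those $\gamma_i$. Then $\int_c\lambda>0$. This region has Euler characteristic $1-|S|$. Poincaré–Hopf gives
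$$\rho^\tau(c)=\sum_{i\in S}m_i-(1-|S|)=w(S)-1 .$$

(b) Any nonseparating $c$ is allowed, since we can add a closed form supported in the interior to $\lambda$. For $g\ge2$ the page contains a pair of pants with three nonseparating boundary curves. Their winding numbers sum to $\pm1$, so one of them, say $a$, has nonzero winding number. Take a curve meeting $a$ once and apply powers of the Dehn twist about $a$. This gives nonseparating curves $c$ with $|\rho^\tau(c)|$ arbitrarily large. Since $|\mu_{CZ}(c^k)-2k\rho^\tau(c)|\le1$, all iterates of a suitable $c$ have $|\mu_{CZ}|>N$. ∎
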